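\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\setlist[enumerate]{label={\rm(\alph*)},leftmargin=6ex}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Packings and noncompactness]{Packings and the measure of noncompactness of operators into Marcinkiewicz spaces}
\author{Claude}
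\date{Autonomous unpublished manuscript}

\begin{abstract}
Mal\'y, Mihula, Musil and Pick gave two sufficient conditions for a lower bound on the ball measure of noncompactness of an operator into a Marcinkiewicz space. We replace them by one packing principle and prove that it is optimal. For a large class of operators the packing condition is necessary and sufficient for maximal noncompactness. We also obtain exact formulas for the measure of noncompactness. They cover slowly varying targets, and first-order Sobolev embeddings with respect to arbitrary finite non-atomic measures.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Marcinkiewicz spaces}

Let $(\RR,\mu)$ be a non-atomic $\sigma$-finite measure space and let $\varphi$ be a positive function on $(0,\mu(\RR))$. The \emph{Marcinkiewicz spaces} $m_\varphi$ and $M_\varphi$ of real measurable functions are governed by the functionals
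\[
\|u\|_{m_\varphi}=\sup_t\varphi(t)u^*(t)\qquad\text{and}\qquad\|u\|_{M_\varphi}=\sup_t\varphi(t)u^{**}(t).
\]
Here $u^*$ is the nonincreasing rearrangement of $u$, and $u^{**}(t)$ is the mean of $u^*$ over $(0,t)$. Powers $\varphi(t)=t^{1/q}$ give the weak Lebesgue spaces. Slowly varying functions give, among others, the exponential spaces of limiting Sobolev embeddings. The two spaces often agree as sets, but covering radii depend on the functional, so we keep them apart.

\subsection{Noncompactness}

Let $X$ be a quasinormed space with closed unit ball $B_X$, and let $Y$ be $m_\varphi$ or $M_\varphi$. By an \emph{operator} $T\colon X\to Y$ we mean a map such that $T(\gamma f)=\gamma Tf$ for $\gamma\ge0$ and $\|T\|=\sup_{B_X}\|Tf\|_Y<\infty$. Its \emph{ball measure of noncompactness} $\alpha(T)$ is the infimum of the $r$ for which finitely many balls of radius $r$ cover $T(B_X)$. It is \emph{maximally noncompact} if $\alpha(T)=\|T\|$.

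Much is known about $\alpha(T)$ for targets with absolutely continuous norm. De Pagter and Schep \cite{dPS} introduced the \emph{measure of non-semicompactness}
\begin{equation}\label{E:rho}
\rho(T)=\inf_{0\le G\in Y}\ \sup_{f\in B_X}\|(|Tf|-G)_+\|_Y .
\end{equation}
They showed that it equals $\alpha(T)$ for AM-compact operators, provided that the target and the dual of the domain have order continuous norms. Related estimates appear in \cite{Erz}, and a lower bound for absolutely continuous quasinorms is proved in \cite{LMP}. These results do not reach Marcinkiewicz spaces, apart from the degenerate case of $L^1$.

\subsection{Lower bounds}

The first general lower bound for weak Lebesgue targets is due to Lang, Musil, Ol\v s\'ak and Pick \cite{LMOP}. Mal\'y, Mihula, Musil and Pick \cite{MMMP} treated general $\varphi$ by two principles, neither of which contains the other. Their main result, \cite[Theorem~3.2]{MMMP}, gives $\alpha(T)\ge r$ if functions $Tf_i$ almost reach the norm $r$, at arbitrarily large heights, on disjoint sets that fill a fixed portion of a fixed set. The second, \cite[Theorem~3.5]{MMMP}, asks for arbitrarily many equimeasurable functions $Tf_i$ with disjoint supports, and for the growth condition
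\begin{equation}\label{E:growth}
\lim_{\theta\to0_+}\sup_t\frac{\varphi(\theta t)}{\varphi(t)}=0 .
\end{equation}
Both conditions are only sufficient. They leave open which condition is optimal, when it is necessary, and what $\alpha(T)$ is when it fails.

\subsection{Sobolev embeddings}

Maximal noncompactness of the classical Sobolev embeddings was proved in \cite{Hen,Bou,LMOP,LMP}. These papers work with the Lebesgue measure, for which extremal functions can be moved around. Embeddings into $L^\infty$ and $\ell^\infty$ behave differently \cite{LMOP,Kne}. For instance, $\alpha(\ell^p\to\ell^\infty)=2^{-1/p}$. We shall see that both kinds of behaviour occur for one and the same function $\varphi$ once the target carries a general measure.

\subsection{Overview of the main results}

Section~\ref{S:prelim} fixes the notation and contains two lemmas.

In Section~\ref{S:packing} we introduce the packing number $\pi(T)$. Theorem~\ref{T:packing} gives \textbf{one lower bound containing both principles of \cite{MMMP}}, together with \textbf{its converse}. No stronger bound can be deduced from lower estimates on $|Tf|$.

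Section~\ref{S:maximal} deals with maximal noncompactness. Theorem~\ref{T:iff} shows that \textbf{the packing condition is necessary and sufficient} for a large class of operators. Theorem~\ref{T:colour} is \textbf{a criterion for arbitrary operators into every $M_\varphi$}, stated in terms of finitely many values of $T$. By Example~\ref{X:joint}, \textbf{no criterion of this kind exists for $L^{2,\infty}$}.

Section~\ref{S:slow} treats slowly varying $\varphi$, the case that motivates \cite[Theorem~3.2]{MMMP}. Theorems~\ref{T:slow} and~\ref{T:slow-linear} give \textbf{the exact value of $\alpha(T)$} for nonnegative operators and for positive linear operators on $L^p$. The operators are assumed to be compact in measure and to take values in the closure of the bounded functions.

Section~\ref{S:sobolev} concerns the embedding $I$ of $V^{1,p}_0(\Omega)$ into a Marcinkiewicz space over a general measure. For $M_\varphi$ with $\varphi(t)=t^{1/q}$ and $q>p$, and for more general $\varphi$, Theorem~\ref{T:sobolev} gives \textbf{the exact formula}
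\[
\alpha(I)=\max\{\pi(I),\,2^{-1/p}\nu(I)\},
\]
where $\nu(I)$ is the limit of the best constants on sets of small measure. For $m_\varphi$ with the same $\varphi$ we characterize maximal noncompactness but do not compute $\alpha(I)$. Higher-order embeddings and the range $q\le p$ are not treated.

\section{Test sets in Marcinkiewicz spaces}\label{S:prelim}

Throughout, $\varphi$ is nondecreasing and
\begin{equation}\label{E:reg}
\lim_{\theta\to1_-}\sup_t\frac{\varphi(t)}{\varphi(\theta t)}=1 .
\end{equation}
If $Y=M_\varphi$, we assume that $\varphi$ is quasiconcave, that is, $\psi(t)=t/\varphi(t)$ is nondecreasing as well. This implies \eqref{E:reg}. It is no restriction, because the norm of $M_\varphi$ is unchanged when $\varphi$ is replaced by its least quasiconcave majorant $\tilde\varphi(t)=\sup_s\varphi(s)\min\{1,t/s\}$, see \cite[Lemma~1.5]{GP}. Likewise, the quasinorm of $m_\varphi$ is unchanged when $\varphi(t)$ is replaced by $\sup_{s\le t}\varphi(s)$. So \eqref{E:reg} is a real assumption only for $m_\varphi$, and it is also made in \cite[Theorem~3.5]{MMMP}.

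By \eqref{E:reg}, $\varphi$ is continuous and $\varphi(at)\le Ca^\kappa\varphi(t)$ for $a\ge1$, with some $C$ and $\kappa$. We extend $\varphi$ by continuity to $\mu(\RR)$ if this is finite, and put $\varphi(0)=\psi(0)=0$.

A \emph{test set} is a set of finite positive measure. For such a set $E$ we put
\[
\av uE=\varphi(\mu E)\essinf_E|u|\quad\text{if }Y=m_\varphi,\qquad
\av uE=\frac1{\psi(\mu E)}\int_E|u|\,d\mu\quad\text{if }Y=M_\varphi .
\]
Then $\|u\|:=\|u\|_Y=\sup_E\av uE$, and it suffices to take $E\subseteq\{u\ne0\}$. We write $\|u\|_\delta$ for the supremum over $\mu E\le\delta$. From \eqref{E:reg} and $(u+v)^*(t)\le u^*(\theta t)+v^*((1-\theta)t)$ we get
\begin{equation}\label{E:cont}
\|u+v\|\le(1+\eps)\|u\|+C_\eps\|v\|\qquad\text{for every }\eps>0 .
\end{equation}
Suppose that $q>1$ and $\varphi(t)t^{-1/q}$ is nonincreasing on $(0,\delta)$. Then $\varphi(\theta t)^q\ge\theta\varphi(t)^q$ and $\psi(\theta t)\le\theta^{1-1/q}\psi(t)$ there, for $\theta\le1$. Splitting a test set into two parts, and using H\"older's inequality for $M_\varphi$, we obtain
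\begin{equation}\label{E:upper}
\|u+v\|_\delta^q\le\|u\|_\delta^q+\|v\|_\delta^q\qquad\text{if }uv=0 .
\end{equation}

We write $\med$ for the median of three numbers and $\tau_Lu=\med(-L,u,L)$. When $\mu(\RR)<\infty$, we call $T$ \emph{compact in measure} if $T(B_X)$ is totally bounded for convergence in measure. For such operators only small test sets matter.

\begin{lemma}\label{L:local}
Let $\mu(\RR)<\infty$ and $\varphi(0_+)=0$, and let $T$ be compact in measure. Suppose that there are $\delta>0$ and $g_1,\dots,g_k\in Y$ such that $\min_j\|Tf-g_j\|_\delta\le r$ for all $f\in B_X$. Then $\alpha(T)\le r$.
\end{lemma}

\begin{proof}
Assume $\delta<\mu(\RR)$ and fix $L>r/\varphi(\delta)$. If $u=Tf-g_j$ and $\|u\|_\delta\le r$, then $\mu\{|u|>L\}<\delta$, so $\|u-\tau_Lu\|\le r$. The functions $\tau_L(Tf-g_j)$ are uniformly bounded and form a set that is totally bounded in measure. Since $\varphi(0_+)=0$, this set is totally bounded in $Y$. Now apply \eqref{E:cont}.
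\end{proof}

The next lemma is a sandwich theorem of the kind found in Kelley \cite{Kel} and Kindler \cite{Kin}. Let $\HH$ consist of the measurable functions $h\colon\RR\to\{-1,0,1\}$ with $\mu\{h\ne0\}<\infty$, and put $[h]=\psi(\mu\{h\ne0\})$. In all sums below, terms may be repeated.

\begin{lemma}\label{L:dual}
Let $Y=M_\varphi$ and $0<\delta\le\infty$. Let $\HH_0$ be either $\HH$ or the set of all $\pm\chi_E\in\HH$ with $\mu E\le\delta$. Suppose that $c\colon\HH_0\to\mathbb R$ satisfies
\begin{enumerate}
\item $c(h)\le C[h]$, and $\limsup_{\mu Z\to0}c(h\chi_{\RR\setminus Z})\le c(h)$;
\item $\sum_ic(h_i)\ge0$ whenever $\sum_ih_i=0$.
\end{enumerate}
Then there is a function $g$ such that $\int gh\,d\mu\le c(h)$ for all $h\in\HH_0$.
\end{lemma}

\begin{proof}
On the rational span of $\HH$ put $P(u)=\inf\{N^{-1}\sum c(h_i):h_i\in\HH_0,\ \sum h_i=Nu\}$. This functional is sublinear over $\mathbb Q$, and it is finite by (b). The Hahn--Banach theorem gives an additive functional $\ell\le P$.

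On the subsets of a test set, $E\mapsto\ell(\chi_E)$ is bounded and finitely additive, and it vanishes on null sets. By the Yosida--Hewitt theorem \cite{YH}, it is uniquely the sum of a measure $g\,d\mu$ and a set function concentrated on sets $Z$ of arbitrarily small measure. By uniqueness, the densities for different test sets agree. Finally, by (a),
\[
\int gh\,d\mu=\lim\ell(h\chi_{\RR\setminus Z})\le\limsup c(h\chi_{\RR\setminus Z})\le c(h).\qedhere
\]
\end{proof}

When Sobolev spaces appear, $\Omega\subseteq\mathbb R^n$ is open and bounded, $\RR=\Omega$, and $\mu$ is a finite non-atomic Borel measure. We write $V$ for the space of compactly supported Lipschitz functions on $\Omega$, normed by $\|\nabla f\|_{L^p(\Omega,dx)}$. The embedding $I\colon V\to Y$ is assumed to be bounded. By \eqref{E:cont}, passing to the completion $V_0^{1,p}(\Omega)$ changes neither $\|I\|$ nor $\alpha(I)$.

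Let $u,f_k\in B_V$, $L_k\to\infty$ and $v_k=(f_k-L_k)_+$. The Lebesgue measure of $\{v_k>0\}$ tends to zero by the Poincar\'e inequality. If $Y=M_\varphi$ and $\psi(0_+)=0$, then also $\int v_k\,d\mu\le\|I\|\psi(\mu\{v_k>0\})\to0$. Thus, for $a,b\ge0$,
\begin{equation}\label{E:apart}
\limsup_k\|au-bv_k\|_V^p\le a^p+b^p\qquad\text{and}\qquad v_k\to0\text{ in }L^1(\mu).
\end{equation}

\section{The packing principle and its converse}\label{S:packing}

We first record where an operator can be large.

\begin{definition}
Let $\EE_r(T)$ be the family of test sets $E$ such that $\av{Tf}E>r$ for some $f\in B_X$. The \emph{gain} of pairwise disjoint test sets $E_1,\dots,E_m$ is
\[
\frac{\varphi(\mu E_1+\dots+\mu E_m)}{\max_i\varphi(\mu E_i)} .
\]
The \emph{packing number} $\pi(T)$ is the supremum of the $r>0$ for which finite disjoint subfamilies of $\EE_r(T)$ have arbitrarily large gain. Here $\sup\emptyset=0$.

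For $Y=M_\varphi$ we define $\pi^*(T)$ in the same way, but allow overlaps. The gain is then replaced by
\[
\frac{\sum_i\psi(\mu E_i)}{\sum_j\psi(\mu F_j)},\qquad\text{where }E_i\in\EE_r(T)\text{ and }\sum_i\chi_{E_i}\le\sum_j\chi_{F_j}.
\]
\end{definition}

Taking a single set $F_1=\bigcup E_i$ shows that $\pi(T)\le\pi^*(T)$. If $\varphi$ is a positive power, unbounded gain means that there are arbitrarily many disjoint sets whose measures agree within a factor of two.

\begin{theorem}\label{T:packing}
Every operator $T\colon X\to Y$ satisfies
\begin{equation}\label{E:main}
\alpha(T)\ge\rho(T)=\inf\{\alpha(S):|Sf|\ge|Tf|\text{ for all }f\in X\}\ge\pi(T),
\end{equation}
where $S$ ranges over operators from $X$ to $Y$. Moreover:
\begin{enumerate}
\item $\rho(T)=\pi(T)$ if $Y=m_\varphi$, and also if $Y=M_\varphi$ and
\begin{equation}\label{E:index}
\lim_{\theta\to0_+}\sup_t\frac{\psi(\theta t)}{\psi(t)}=0;
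\end{equation}
\item $\rho(T)=\pi^*(T)$ for every space $Y=M_\varphi$.
\end{enumerate}
For each $r>\rho(T)$ there is a nonnegative $G\in Y$ such that
\begin{equation}\label{E:G}
\|Tf\,\chi_{\{|Tf|>G\}}\|\le r\qquad\text{for all }f\in B_X .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the quantity $\rho(T)$.} If balls of radius $r$ with centres $g_j$ cover $T(B_X)$, then $G=\max_j|g_j|$ shows that $\rho(T)\le r$. Hence $\alpha(S)\ge\rho(S)\ge\rho(T)$ whenever $|S|\ge|T|$. Given $G\ge0$ in $Y$, put
\[
Sf=\|f\|_XG+(|Tf|-\|f\|_XG)_+ .
\]
Then $S\ge|T|$. On $B_X$ the first term lies in a compact segment, so $\alpha(S)\le\sup_{B_X}\|(|Tf|-G)_+\|$ by homogeneity and \eqref{E:cont}. This proves \eqref{E:main} except for the last inequality.

\emph{Step 2: the lower bounds.} Suppose that $\|(|Tf|-G)_+\|\le r'<r$ on $B_X$. Let $E_i\in\EE_r(T)$, with corresponding functions $f_i$, and write $t_i=\mu E_i$.

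If $Y=M_\varphi$, then $\int_{E_i}G\,d\mu\ge(r-r')\psi(t_i)$. For sets $F_j$ as in the definition we get
\[
(r-r')\sum_i\psi(t_i)\le\sum_j\int_{F_j}G\,d\mu\le\|G\|\sum_j\psi(\mu F_j).
\]
Thus $\pi^*(T)\le\rho(T)$.

If $Y=m_\varphi$, choose $\theta<1$ and $r''<r$ such that $r'/\varphi(\theta t)\le r''/\varphi(t)$ for all $t$. The function $(|Tf_i|-G)_+$ exceeds $r''/\varphi(t_i)$ on a set of measure at most $\theta t_i$. So $G\ge(r-r'')/\varphi(t_i)$ on a part of $E_i$ of measure at least $(1-\theta)t_i$. For disjoint $E_i$ this gives
\[
\|G\|\ge(r-r'')\,\frac{\varphi((1-\theta)\sum t_i)}{\max_i\varphi(t_i)} .
\]
The gain is therefore bounded, and $\pi(T)\le\rho(T)$.

\emph{Step 3: the converse in {\rm(a)}.} We use an exhaustion argument in the manner of Nikishin \cite{Nik}. Let $\pi(T)<r'<r$, and let $\sigma$ bound the gain in $\EE_{r'}(T)$. For $k\in\mathbb Z$, let $U_k$ be the union of a maximal disjoint family of sets $E\in\EE_{r'}(T)$ with $2^{-k-1}<\varphi(\mu E)\le2^{-k}$. This family is countable, and $\varphi(\mu A)\le\sigma2^{-k}$ for every test set $A\subseteq U_k$. Put $G_0=\sup_k2^k\chi_{U_k}$.

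Suppose that $G_0>2^{k-1}$ on a test set $A$. Then $A\subseteq\bigcup_{l\ge k}U_l$, so $\mu A\le2(l-k+1)^2\mu(A\cap U_l)$ for some $l\ge k$. Hence
\[
\varphi(\mu A)\le C(l-k+1)^{2\kappa}\,2^{-l}\le C'2^{-k},
\]
and $G_0\in m_\varphi$. Condition \eqref{E:index} gives $\int_0^tds/\varphi(s)\le C\psi(t)$, so in that case $m_\varphi=M_\varphi$ as sets. Thus $G_0\in Y$.

By \eqref{E:reg} for $m_\varphi$, and by \eqref{E:index} for $M_\varphi$, there is $\eta\in(0,1)$ with the following property. If $E\in\EE_r(T)$, $E'\subseteq E$ and $\mu E'\ge(1-\eta)\mu E$, then $E'\in\EE_{r'}(T)$.

Let $E\in\EE_r(T)$, $t=\mu E$ and $E'=E\cap\{G_0<1/(2\varphi(t))\}$. Suppose that $E'\in\EE_{r'}(T)$, and take $k$ with $2^{-k-1}<\varphi(\mu E')\le2^{-k}$. Then $2^k>1/(2\varphi(t))$, so $E'$ misses $U_k$. This contradicts maximality. Hence $\mu(E\setminus E')>\eta t$, and
\[
\|G_0\chi_E\|\ge\frac{\varphi(\eta t)}{2\varphi(t)}\ge c>0
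\]
with $c$ independent of $E$. Put $G=(\|T\|+1)G_0/c$. No set of $\EE_r(T)$ can lie in $\{|Tf|>G\}$ for $f\in B_X$, since otherwise $\|Tf\|>\|T\|$. This gives \eqref{E:G}, and so $\rho(T)\le r$.

\emph{Step 4: the converse in {\rm(b)}.} Let $r>\pi^*(T)$, and let $\sigma$ bound the quotients in the definition. Put $c(\chi_E)=\sigma\psi(\mu E)$. Put $c(-\chi_E)=-\psi(\mu E)$ if $E\in\EE_r(T)$, and $c(-\chi_E)=0$ otherwise. A set stays in $\EE_r(T)$ when a sufficiently small part of it is removed, so Lemma~\ref{L:dual} applies with $\delta=\infty$. It gives $g\ge0$ with $\|g\|\le\sigma$ and $\int_Eg\,d\mu\ge\psi(\mu E)$ for $E\in\EE_r(T)$. Again no such $E$ can lie in $\{|Tf|>\|T\|g\}$. So \eqref{E:G} holds with $G=\|T\|g$.
\end{proof}

\begin{remark}
Theorem~\ref{T:packing} contains both principles of \cite{MMMP}.

In \cite[Theorem~3.2]{MMMP}, the heights on the sets $E_i$ are at least $\sigma$ and their total measure is at least a fixed $c>0$. Then $\varphi(\mu E_i)\le\|T\|/\sigma$, so the gain is at least $\sigma\varphi(c)/\|T\|$, and $\sigma$ is arbitrary. For $m_\varphi$, that theorem allows \eqref{E:reg} to fail away from zero. Step~2 still applies, since it only compares $\varphi(\theta t_i)$ with $\varphi(t_i)$. It makes $G$ at least a fixed multiple of $\sigma$ on a set of measure $(1-\theta)c$, which is impossible for large $\sigma$.

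In \cite[Theorem~3.5]{MMMP}, equimeasurability gives $m$ disjoint test sets of a common measure $t$, with $m$ arbitrary. The gain $\varphi(mt)/\varphi(t)$ is large by \eqref{E:growth}. That condition passes to both majorants from Section~\ref{S:prelim}. For example, $\varphi(a\,\cdot)\ge K\varphi$ implies $\tilde\varphi(a^2\,\cdot)\ge\min\{K,a\}\tilde\varphi$.

Finally, suppose that the hypotheses of some principle persist when $|Tf|$ is increased. By \eqref{E:main}, that principle can never give more than Theorem~\ref{T:packing}.
\end{remark}

\section{Characterization of maximal noncompactness}\label{S:maximal}

The packing condition becomes necessary when nearly extremal values of $T$ are nearly of one sign.

\begin{theorem}\label{T:iff}
Let $0<p<q$ and $q>1$. Suppose that $\varphi(t)t^{-1/q}$ is nonincreasing on $(0,\mu(\RR))$. If $\mu(\RR)<\infty$, $\varphi(0_+)=0$ and $T$ is compact in measure, it suffices that this holds near zero. Assume that one of the following holds for all $u=\pm Tf$ with $f\in B_X$:
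\begin{enumerate}
\item $Y=M_\varphi$ and $\|u_+\|^p+\|u_-\|^p\le\|T\|^p$;
\item $Y=m_\varphi$ and $\|\min\{u_+,\lambda\}\|^p+\|(u-\lambda)_+\|^p+\|u_-\|^p\le\|T\|^p$ for all $\lambda>0$.
\end{enumerate}
Then $T$ is maximally noncompact if and only if $\pi(T)=\|T\|$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{T:packing}. Conversely, let $\|T\|=1$ and $\pi(T)<r<1$. Choose $\delta$ so that \eqref{E:upper} holds, with $\delta=\infty$ under the global assumption. Condition \eqref{E:index} is satisfied, so there is $G$ as in \eqref{E:G}. Given $f\in B_X$, let $u=\pm Tf$, with the sign chosen so that $\|u_+\|\ge\|u_-\|$. We claim that, for small $\theta>0$,
\begin{equation}\label{E:drop}
\|(u-\theta G)_+\|_\delta\le1-c\theta^s,
\end{equation}
where $c>0$ does not depend on $f$ or $\theta$. Here $s=1$ in case (a) and $s=p$ in case (b).

In case (a) this follows from $(u-\theta G)_+\le(1-\theta)u_++\theta(u-G)_+$.

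In case (b), let $u-\theta G\ge\lambda>0$ on a test set $E$ with $\mu E\le\delta$. Put $x=\lambda\varphi(\mu E)$ and $E'=E\cap\{G\ge\lambda\}$. On $E\setminus E'$ we have $u\ge\lambda>G$, so $\lambda\varphi(\mu(E\setminus E'))\le r$. Since $\varphi$ is subadditive up to $\delta$, we get $\lambda\varphi(\mu E')\ge x-r$. On $E'$ we have $u-\lambda\ge\theta\lambda$. Hence (b) gives $x^p+\theta^p(x-r)_+^p\le1$, and \eqref{E:drop} follows.

Since $(u-\theta G)_-\le u_-+\theta G$, we obtain from \eqref{E:upper} that
\[
\|u-\theta G\|_\delta^q\le(1-c\theta^s)^q+C(\|u_-\|+\theta)^q .
\]
As $s<q$, we can fix $\theta$ and then $b\in(0,1)$ so that the right-hand side stays below a constant less than $1$ whenever $\|u_-\|\le b$.

Now let $\|u_-\|>b$. The inequality in (a) holds in both cases, as one sees by letting $\lambda\to\infty$ in (b). Therefore
\[
\|u\|_\delta^q\le\|u_+\|^q+\|u_-\|^q\le\|u_+\|^{q-p}\le(1-b^p)^{(q-p)/p}<1 .
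\]
The centres $0$ and $\pm\theta G$ thus give $\alpha(T)<1$. If $\delta<\infty$, we use Lemma~\ref{L:local} here.
\end{proof}

\begin{remark}
Condition (a) holds for every nonnegative operator, such as a maximal operator. It also holds for every positive linear operator on $L^p$, since $(Tf)_\pm\le T(f_\pm)$.

The restriction $p<q$ is sharp. For $\varphi(t)=t^{1/q}$, the embedding $L^\infty(0,1)\to M_\varphi$ has norm $1$ and packing number $0$, and it satisfies (a) with $p=q$. It is maximally noncompact, because the Rademacher functions satisfy $\|r_k-g\|\ge\int r_k(r_k-g)\to1$ for every $g\in M_\varphi$.
\end{remark}

A criterion for all operators must therefore take signs into account. For $M_\varphi$, duality provides one, although it is less explicit. Call a finite set $A\subseteq B_X$ an \emph{$r$-obstruction} if there are $f_1,\dots,f_m\in A$ and $h_1,\dots,h_m\in\HH$ such that
\[
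\sum_ih_i=0\qquad\text{and}\qquad\sum_i\int h_i\,Tf_i\,d\mu>r\sum_i[h_i].
\]

\begin{theorem}\label{T:colour}
Let $T\colon X\to M_\varphi$ be any operator. Then $\alpha(T)$ is the supremum of the $r>0$ with the following property. For every $k$ there is a finite subset of $B_X$ each of whose colourings with $k$ colours has a monochromatic $r$-obstruction.
\end{theorem}

\begin{proof}
If $\|Tf_i-g\|\le r$ for all $i$ and $\sum h_i=0$, then $\sum\int h_iTf_i=\sum\int h_i(Tf_i-g)\le r\sum[h_i]$. Conversely, suppose that a nonempty set $A\subseteq B_X$ contains no $r$-obstruction. Lemma~\ref{L:dual}, applied to $c(h)=r[h]+\inf_{f\in A}\int hTf\,d\mu$ on $\HH$, gives $g$ with $\|g-Tf\|\le r$ for all $f\in A$.

Hence $k$ balls of radius $r$ cover $T(B_X)$ exactly when $B_X$ has a $k$-colouring with no monochromatic $r$-obstruction. By Tychonoff's theorem, this happens exactly when every finite subset of $B_X$ has such a colouring.
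\end{proof}

In particular, for $M_\varphi$ the number $\alpha(T)$ is determined by the joint distributions of the finite collections $(Tf_1,\dots,Tf_m)$. For $m_\varphi$ this is false.

\begin{example}\label{X:joint}
Let $\varphi(t)=t^{1/2}$ and $Y=m_\varphi$. Take disjoint sets $A_k\subseteq(0,1)$ of measure $16^{-k}$, $k\ge1$, and put $w=\sum4^k\chi_{A_k}$. For $f\in L^\infty(0,1)$ define $Tf=wf$ on $(0,1)$, and $\tilde Tf(x,y)=w(x)f(x)$ on $(0,1)^2$. The two measure spaces are isomorphic. The two linear operators have the same joint distributions, and both have norm $(16/15)^{1/2}$.

The operator $T$ is maximally noncompact. Indeed, given centres $g_1,\dots,g_l$, assign to them disjoint runs of $m$ consecutive sets $A_k$. Let $f=\pm1$ have sign opposite to that of $g_j$ on the $j$th run. Then $\|Tf-g_j\|^2\ge\sum_{i<m}16^{-i}$ for every $j$, and $m$ is arbitrary.

On the other hand, let $g(x,y)=w(x)(2y-1)$ and $|f|\le1$. With $x_k=4^{-k}\lambda$ we have
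\[
\lambda^2\,\bigl|\{|\tilde Tf-g|>\lambda\}\bigr|\le\sum_kx_k^2\Bigl(1-\frac{x_k}2\Bigr)_+\le\frac{16}{27}+\frac4{15}<1 .
\]
Here the largest $x_k<2$ contributes at most $16/27$, and the rest is bounded by a geometric series. So $\alpha(\tilde T)<1$, and $\tilde T$ is not maximally noncompact.
\end{example}

\section{The exact value for slowly varying functions}\label{S:slow}

In this section $\mu(\RR)<\infty$, $\varphi(0_+)=0$, and $\varphi(2t)/\varphi(t)\to1$ as $t\to0_+$. We write $Y^0=\{u\in Y:\lim_{\delta\to0}\|u\|_\delta=0\}$. This is the closure of the bounded functions in $Y$.

Standard properties of slowly varying functions \cite[Section~1.5]{BGT} give $\tilde\varphi(t)\sim\varphi(t)$ and $\int_0^tds/\varphi(s)\sim\psi(t)$ as $t\to0_+$. Hence the functionals $\|\cdot\|_\delta$ of $m_\varphi$ and $M_{\tilde\varphi}$ agree up to a factor that tends to $1$ as $\delta\to0$. The formulas below depend only on the asymptotic behaviour of $\varphi$ at zero. In view of Lemma~\ref{L:local}, we may therefore carry out the proofs in $M_\varphi$ with $\varphi$ quasiconcave.

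Since $(\max_{j\le k}|u_j|)^*(t)\le\max_ju_j^*(t/k)$, we also have, for each fixed $k$,
\begin{equation}\label{E:AM}
\Bigl\|\max_{j\le k}|u_j|\Bigr\|_\delta\le(1+o(1))\max_{j\le k}\|u_j\|_\delta\qquad\text{as }\delta\to0,
\end{equation}
uniformly in the functions $u_j$.

Let $s_m(t)$ be the supremum of the $s$ for which there are $f_1,\dots,f_m\in B_X$ and disjoint sets $E_1,\dots,E_m$ of measure $t$ with $|Tf_i|\ge s$ on $E_i$.

\begin{theorem}\label{T:slow}
Let $T\colon X\to Y$ take its values in $Y^0$. Then
\begin{equation}\label{E:harmonic}
\alpha(T)\ge\limsup_{t\to0_+}\ \max_{1\le m\le\mu(\RR)/t}\ \frac{s_m(t)}{1/\varphi(t)+1/\varphi(mt)} .
\end{equation}
Equality holds if $T$ is nonnegative and compact in measure.
\end{theorem}

When $mt$ stays bounded away from zero, the second term of the denominator is negligible. That is the situation of \cite[Theorem~3.2]{MMMP}.

\begin{proof}
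Suppose that finitely many balls of radius $r$ for $\|\cdot\|_\delta$ cover $T(B_X)$, and that each of them meets it. Let $g_j$ be their centres. Since $T(B_X)\subseteq Y^0$, we have $\lim_{\delta\to0}\|g_j\|_\delta\le r$. By \eqref{E:AM}, after decreasing $\delta$, the function $G=\max|g_j|$ satisfies $\|G\|_\delta\le r+\eps$. Let $t\le\delta$. Averaging $|Tf_i|\le|Tf_i-g_{j(i)}|+G$ over $E_i$, and then over $i$, gives
\[
s_m(t)\le\frac r{\varphi(t)}+G^{**}(mt)\le\frac r{\varphi(t)}+\frac{r+\eps}{\varphi(mt)}+G^{**}(\delta).
\]
Since $\varphi(0_+)=0$, inequality \eqref{E:harmonic} follows.

Now let $T$ be nonnegative and compact in measure, and let $r$ exceed the right-hand side of \eqref{E:harmonic}. Fix $\eps>0$, $\omega=1+\eps$, and an integer $N\ge1$ with $r+N\eps>\|T\|$. For large $k$ choose $t_k$ with $\varphi(t_k)=\omega^{-k}$. Slow variation gives $t_{k+1}/t_k\to0$.

For $k\ge k_0$ and $1\le l\le N$, take a maximal disjoint family of sets of measure $t_k$, on each of which some $Tf$ with $f\in B_X$ is at least $(r+l\eps)\omega^k$. Let $U_{k,l}$ be its union. Then $U_{k,N}=\emptyset$. If $k_0$ is large, the choice of $r$ gives
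\begin{equation}\label{E:Ukl}
l\eps\omega^k\,\varphi(\mu U_{k,l})\le r .
\end{equation}
Put $G=\sup_{k,l}l\eps\omega^k\chi_{U_{k,l}}$. For each $i$, at most $N$ pairs $(k,l)$ satisfy $r\omega^i<l\eps\omega^k\le r\omega^{i+1}$. By \eqref{E:Ukl}, each of them has $\mu U_{k,l}\le t_i$. So, for large $k$,
\[
\mu\{G>r\omega^k\}\le N\sum_{i\ge k}t_i\le2Nt_k .
\]

Let $f\in B_X$, and suppose that $Tf-G>(r+\eps)\omega^k$ at some point. Take the largest $l\le N$ with $Tf\ge(r+l\eps)\omega^k$ at that point. The point does not belong to $U_{k,l}$, since otherwise $l<N$ and $Tf-G<(r+\eps)\omega^k$. By maximality, each set $\{Tf\ge(r+l\eps)\omega^k\}\setminus U_{k,l}$ has measure less than $t_k$. Since $Tf\ge0$, we conclude that
\[
\mu\{|Tf-G|>(r+\eps)\omega^k\}\le3Nt_k<t_{k-1}
\]
for all large $k$, uniformly in $f$. Thus $\varphi(t)(Tf-G)^*(t)\le(r+\eps)\omega^2$ for small $t$. Lemma~\ref{L:local} gives $\alpha(T)\le(r+\eps)\omega^2$.
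\end{proof}

For linear operators the positive and negative parts compete for the same centre, and two families of sets are needed. We write $n_T(E)=\sup_{B_X}\int_E|Tf|\,d\mu$ and $p'=p/(p-1)$.

\begin{theorem}\label{T:slow-linear}
Let $1<p<\infty$. Let $T$ be either the embedding $I\colon V\to Y$, or a positive linear operator from a $\sigma$-finite $L^p$ space into $Y^0$ that is compact in measure. Then
\begin{equation}\label{E:two}
\alpha(T)=\lim_{\delta\to0_+}\sup\frac{\bigl[(\sum_in_T(E_i))^{p'}+(\sum_jn_T(F_j))^{p'}\bigr]^{1/p'}}{\sum_i\psi(\mu E_i)+\sum_j\psi(\mu F_j)} .
\end{equation}
The supremum is taken over finite lists of test sets of measure at most $\delta$ with $\sum_i\chi_{E_i}=\sum_j\chi_{F_j}$.
\end{theorem}

\begin{proof}
The embedding $I$ is compact in measure by Lemma~\ref{L:entropy} below. In both cases $\|f_+\|_X^p+\|f_-\|_X^p=\|f\|_X^p$. Also, $n_T(E)$ can be computed over the set $B^+$ of nonnegative elements of $B_X$. Let $a,b\ge0$ and $a^p+b^p=1$.

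\emph{The upper bound.} Let $r$ exceed the supremum in \eqref{E:two} for some $\delta$. By H\"older's inequality, Lemma~\ref{L:dual} applies to $c(-\chi_E)=r\psi(\mu E)-a\,n_T(E)$ and $c(\chi_E)=r\psi(\mu E)-b\,n_T(E)$. It gives $g\in Y$ with
\[
a\,n_T(E)-r\psi(\mu E)\le\int_Eg\,d\mu\le r\psi(\mu E)-b\,n_T(E)\qquad\text{for }\mu E\le\delta .
\]
If $\|f_+\|_X\le a+\eps$ and $\|f_-\|_X\le b+\eps$, it follows that $\|(Tf-g)_\pm\|_\delta\le r+\eps\|T\|$. Finitely many pairs $(a,b)$ suffice for all $f\in B_X$. By \eqref{E:AM} and Lemma~\ref{L:local}, $\alpha(T)\le r+\eps\|T\|$.

\emph{The lower bound.} For $v\in B^+$ put $v^L=(v-Lw)_+$. Here $w=1$ for $V$, and $w$ is a fixed strictly positive element of $L^p$ otherwise. Then $0\le Tv-Tv^L\le Lw_0$ for a fixed $w_0\in Y^0$. If $L_k\to\infty$, any sequence $v_k^{L_k}$ satisfies
\begin{equation}\label{E:apart2}
\limsup_k\|au-bv_k^{L_k}\|_X\le1\quad(u\in B^+),\qquad Tv_k^{L_k}\to0\text{ in }L^1(\mu).
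\end{equation}
For $V$ this is \eqref{E:apart}. For $L^p$ it holds because the integral of $w^p$ over $\{v_k^{L_k}>0\}$ is at most $L_k^{-p}$. The same is then true, in the limit, of every integrable function, so the functions $v_k^{L_k}$ are asymptotically disjoint from $u$ and tend weakly to zero.

Let finitely many balls $g_j+rB_Y$ cover $T(B_X)$. For $u\in B^+$ let $P(u)=\{j:\|aTu-g_j\|\le r\}$, which is a nonempty set. Only finitely many sets $P$ arise in this way. Choose $u_P$ with $P(u_P)=P$ for each of them.

Given $\eps>0$, there is $L$ such that for all $v\in B^+$ and all $P$ some $j\in P$ satisfies
\[
\|aTu_P-bTv^L-g_j\|\le r+\eps .
\]
Otherwise, take counterexamples $v_k$ with $L_k\to\infty$ and a fixed $P$. By \eqref{E:apart2}, along a subsequence one index $j$ satisfies this inequality with $r+o(1)$ on the right. Letting $k\to\infty$ gives $j\in P$, a contradiction.

Since $Tu_P$ and $w_0$ belong to $Y^0$, we obtain $\|bTv+g_j\|_\delta\le r+2\eps$ for this $j=j(v,P)\in P$. Here $\delta$ is small and independent of $v$ and $P$. Put $g=\max_P\min_{j\in P}g_j$. For $u,v\in B^+$,
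\[
aTu-g\le\max_{j\in P(u)}|aTu-g_j|\qquad\text{and}\qquad bTv+g\le\max_P|bTv+g_{j(v,P)}| .
\]
By \eqref{E:AM}, every sufficiently small test set $E$ therefore satisfies
\[
a\,n_T(E)-\int_Eg\,d\mu\le(r+3\eps)\psi(\mu E),\qquad b\,n_T(E)+\int_Eg\,d\mu\le(r+3\eps)\psi(\mu E).
\]
Sum the first inequality over the sets $E_i$ and the second over the sets $F_j$. The integrals of $g$ cancel. Letting $(a,b)$ run through a fine finite net shows that the limit in \eqref{E:two} is at most $r$.
\end{proof}

\section{Sobolev embeddings with respect to a measure}\label{S:sobolev}

We now study $I\colon V\to Y$, with no further assumption on $\Omega$ or $\mu$. The first step is a compactness statement that is uniform over all scales.

\begin{lemma}\label{L:entropy}
Let $1\le p<q$, and suppose that $\varphi(at)\le Ca^{1/q}\varphi(t)$ for $a\ge1$. For each $\eps>0$ there is $N$ with the following property. For every Borel set $U$ with $t=\mu U>0$, the ball $B_V$ splits into at most $N$ classes such that
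\[
\mu\bigl(U\cap\{|f-f'|>\eps/\varphi(t)\}\bigr)\le\eps t
\]
whenever $f$ and $f'$ belong to the same class. In particular, $I$ is compact in measure.
\end{lemma}

\begin{proof}
Let $P=\mu|_U/t$. The constants below do not depend on $U$. The boundedness of $I$ gives
\begin{equation}\label{E:prob}
P(|w|\ge1)^{1/q}\le C\|w\|_V/\varphi(t)\qquad\text{for }w\in V .
\end{equation}
So it suffices, for fixed $L$ and $\gamma$, to cover $\mathcal B=\{\tau_L(\varphi(t)f):f\in B_V\}$ by a bounded number of balls of radius $4\gamma$ in $L^1(P)$.

Fix a large $k$. For as long as possible, choose $u_i\in\mathcal B$ whose distance in $L^1(P)$ from the functions of $\xi_1,\dots,\xi_{i-1}$ exceeds $2\gamma$, and put $\xi_i=\lfloor u_i/\gamma-z_i\rfloor$. Here $z_i\in[0,1)$ is chosen, by averaging, so that
\[
P\bigl(\dist(u_i/\gamma-z_i,\mathbb Z)<k^{-2}\bigr)\le2k^{-2}.
\]
Each $\xi_i$ takes at most $K=2L/\gamma+2$ values. If the process stops before $u_k$ is chosen, then $\mathcal B$ lies within $2\gamma$ of a space of dimension at most $K^k$, and we are done. Suppose that it does not stop. We estimate the Shannon entropy $H$ of $\xi=(\xi_1,\dots,\xi_k)$ in two ways.

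On each atom of $(\xi_1,\dots,\xi_{i-1})$, approximate $u_i$ by a constant that corresponds to the most likely value of $\xi_i$. The error is at most $\gamma$ where $\xi_i$ takes that value, and at most $2L$ elsewhere. So the other values have total probability greater than $\gamma/(2L)$. The entropy of a distribution is at least one minus its largest probability. The chain rule thus gives $H\ge k\gamma/(2L)$.

For $\mathbf n\in\mathbb Z^k$ put
\[
w_{\mathbf n}=\min\Bigl\{1,\ k^2\min_i\dist\bigl(u_i/\gamma-z_i,\ \mathbb R\setminus(n_i,n_i+1)\bigr)\Bigr\}.
\]
These functions are positive on pairwise disjoint sets, and $|\nabla w_{\mathbf n}|\le k^2\gamma^{-1}\max_i|\nabla u_i|$. They belong to $V$, with at most one exception. Let $A$ be the event that $\dist(u_i/\gamma-z_i,\mathbb Z)\ge k^{-2}$ for all $i$. Then $P(A)\ge1-2/k\ge1/2$, and $w_{\mathbf n}=1$ on $A\cap\{\xi=\mathbf n\}$. By \eqref{E:prob},
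\[
\sum_{\mathbf n}P(\xi=\mathbf n\mid A)^{p/q}\le2+C\gamma^{-p}k^{2p+1}.
\]
By Jensen's inequality, the entropy of $\xi$ conditioned on $A$ is at most $q/(q-p)$ times the logarithm of this sum. Hence $H\le\log2+2\log K+O(\log k)$. For large $k$ this contradicts the lower estimate.
\end{proof}

The gradients of $\min\{f_+,\lambda\}$, $(f-\lambda)_+$ and $f_-$ are carried by disjoint sets. So Theorem~\ref{T:iff} applies to $I$. Put $\operatorname{cap}_p(E)=\inf\{\|f\|_V^p:f\ge1\text{ on }E\}$.

\begin{corollary}\label{C:cap}
Let $1\le p<q$ and $\varphi(0_+)=0$, and let $\varphi(t)t^{-1/q}$ be nonincreasing near zero. Then $I\colon V\to Y$ is maximally noncompact if and only if $\pi(I)=\|I\|$. For $Y=m_\varphi$ this means that, for every $r<\|I\|$, there are disjoint families of arbitrarily large gain whose members satisfy $\varphi(\mu E)>r\operatorname{cap}_p(E)^{1/p}$.
\end{corollary}

For $M_\varphi$ we can compute $\alpha(I)$. Put $\nu_\delta=\sup_{B_V}\|f\|_\delta$ and $\nu(I)=\lim_{\delta\to0}\nu_\delta$.

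\begin{theorem}\label{T:sobolev}
Let $1<p<q$. Suppose that $\varphi$ satisfies \eqref{E:growth} and that $\varphi(t)t^{-1/q}$ is nonincreasing. Then the embedding $I\colon V\to M_\varphi$ satisfies
\[
\alpha(I)=\max\{\pi(I),\,2^{-1/p}\nu(I)\}.
\]
\end{theorem}

The proof follows the picture familiar from concentration compactness \cite{Lio}, but uses only truncations. At each scale we split a function into two parts. One lies in a uniformly compact set, and the other is controlled by $\pi(I)$. The next lemma, a Hardy-type inequality for almost minimizers, shows that the splitting costs little energy.

\begin{lemma}\label{L:hardy}
Let $0\le\eta\in V$, and suppose that $\|\eta\|_V^p\le\|\zeta\|_V^p+\delta_0$ for all $\zeta\in V$ with $\zeta\ge\eta$. Let $w\in B_V$, $L>1$, $M\ge1$ and $(LM)^p\delta_0\le1$. Then
\[
M^p\int_{\{|w|>M\eta\}}|\nabla\eta|^p\,dx\le\int_{\{M\eta<|w|\le LM\eta\}}|\nabla w|^p\,dx+2^{p+1}L^{1-p}+LM^p\delta_0 .
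\]
\end{lemma}

\begin{proof}
Let $S=\{M\eta<|w|\le LM\eta\}$ and $S'=\{|w|>LM\eta\}$. Let $J_S$ and $J_{S'}$ be the integrals of $|\nabla\eta|^p$ over these sets. The choice $\zeta=\max\{\eta,|w|/(LM)\}$ gives $(LM)^pJ_{S'}\le2$. Next take
\[
\zeta=(1-L^{-1})\eta+L^{-1}\med(\eta,|w|/M,L\eta).
\]
This function equals $\eta$ outside $S\cup S'$ and $(2-L^{-1})\eta$ on $S'$. Using convexity on $S$, we get
\[
J_S+J_{S'}\le\delta_0+(1-L^{-1})J_S+L^{-1}M^{-p}\int_S|\nabla w|^p\,dx+2^pJ_{S'} .
\]
Therefore $M^p(J_S+J_{S'})\le LM^p\delta_0+\int_S|\nabla w|^p\,dx+2^pLM^pJ_{S'}$, and the claim follows.
\end{proof}

Until the end of the proof of Theorem~\ref{T:sobolev} we assume its hypotheses and normalize $\|I\|=1$. We call $w\in V$ a \emph{$(\lambda,K)$-block} if $|w|\le K\lambda$ and $\varphi(\mu\{w\ne0\})\le K/\lambda$.

\begin{lemma}\label{L:scale}
Let $\pi(I)<r\le2$, $K\ge1$ and $\eps\in(0,1)$. There is $N$ such that for every $\lambda>0$ there are $(\lambda,K)$-blocks $z_1,\dots,z_N$ with the following property. For each $(\lambda,K)$-block $w\in B_V$ there are a set $D$, an index $i$, and numbers $a,b\ge0$ with $a^p+b^p=\|w\|_V^p$, such that for all $\delta>0$
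\[
\|w\chi_{\Omega\setminus D}-z_i\|\le4\eps,\qquad\|z_i\|_\delta\le\nu_\delta a+4\eps,\qquad\|w\chi_D\|\le rb+5\eps .
\]
\end{lemma}

\begin{proof}
All constants below are independent of $\lambda$, and ``block'' means $(\lambda,K)$-block. Put $\gamma=\eps/K$. For a block $v$, the part where $|v|\le\gamma\lambda$ has norm at most $\eps$.

Call a test set $E$ \emph{bad} if some block $v$ with $\|v\|_V\le2$ satisfies $|v|>\gamma\lambda$ on $E$ and $\av vE>r\|v\|_V+\eps$. A bad set belongs to $\EE_r(I)$ and satisfies $\gamma<\lambda\varphi(\mu E)\le K$. The gain in $\EE_r(I)$ is bounded. So, by \eqref{E:growth}, a disjoint family of bad sets has a bounded number of members. Let $U$ be the union of a maximal such family. By maximality,
\begin{equation}\label{E:offU}
\|v\|\le r\|v\|_V+2\eps\quad\text{for every block $v$ with $\|v\|_V\le2$ that vanishes on $U$}.
\end{equation}
Add the moduli of the blocks that belong to the family, and multiply by $K/\gamma$. The result is a function of bounded norm in $V$ that is at least $K\lambda$ on $U$.

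Choose $L\ge2/\eps$ with $2^{p+1}L^{1-p}\le\eps^p/3$. By \eqref{E:growth}, there is an integer $J\ge6\eps^{-p}$ such that $K^2\varphi(2t/J)\le\eps\varphi(t)/2$ for all $t$. Put $\delta_0=\eps^pL^{-pJ}/3$. Among the nonnegative functions in $V$ that are at least $K\lambda$ on $U$, let $\eta$ minimize $\|\eta\|_V^p$ up to $\delta_0$. Then $\|\eta\|_V\le C$.

Let $w\in B_V$ be a block. The sets $\{M\eta<|w|\le LM\eta\}$ with $M=1,L,\dots,L^{J-1}$ are disjoint. So one of them, $S$, satisfies
\[
\int_S|\nabla w|^p\,dx\le\frac2J\qquad\text{and}\qquad\mu S\le\frac2J\,\mu\{w\ne0\}.
\]
With the corresponding $M$, put $D=\{|w|>M\eta\}$, $u=\med(-M\eta,w,M\eta)$ and $v=w-u$. Let $a^p$ and $b^p$ be the integrals of $|\nabla w|^p$ over $\Omega\setminus D$ and over $D$. Lemma~\ref{L:hardy} gives $\|u\|_V\le a+\eps$ and $\|v\|_V\le b+\eps$.

We have $|u|\le K\lambda$ on $S$ and $|u|\le|w|/L$ on $D\setminus S$. Hence $\|u\chi_D\|\le\eps$. The block $v$ vanishes on $U$, and $w\chi_D=v+u\chi_D$. So \eqref{E:offU} gives $\|w\chi_D\|\le rb+5\eps$.

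It remains to approximate $u$. Let $U'=\{L^J\eta>\gamma\lambda\}$. This set does not depend on $w$, and $\lambda\varphi(\mu U')\le C$. Outside $U'$ we have $|u|\le\gamma\lambda$, so $\|u\chi_{\Omega\setminus U'}\|\le\eps$. If $\mu U'>0$, apply Lemma~\ref{L:entropy} to the functions $u/2$ on $U'$, with a parameter $\eps_1$. The functions $u$ fall into a bounded number of classes, and within one class
\[
\|(u-u')\chi_{U'}\|\le2\eps_1+2K\lambda\varphi(\eps_1\mu U').
\]
By \eqref{E:growth}, this is at most $\eps$ when $\eps_1$ is small. Let the $z_i$ be representatives of the classes. Then $\|u-z_i\|\le3\eps$ for a suitable $i$. Since $w\chi_{\Omega\setminus D}=u-u\chi_D$ and $\|u\|_\delta\le\nu_\delta(a+\eps)$, the two remaining inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sobolev}]
\emph{The lower bound.} Theorem~\ref{T:packing} gives $\alpha(I)\ge\pi(I)$. Choose nonnegative $f_k\in B_V$ and sets $E_k$ with $\mu E_k\to0$ and $\av{f_k}{E_k}\to\nu(I)$. Put
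\[
u_k=\bigl(f_k-\varphi(\mu E_k)^{-1/2}\bigr)_+\qquad\text{and}\qquad\ell_k(z)=\frac1{\psi(\mu E_k)}\int_{E_k}z\,d\mu .
\]
Then $\|\ell_k\|\le1$ and $\ell_k(u_k)\to\nu(I)$. Let finitely many balls $g_j+rB_Y$ cover $B_V$. After passing to a subsequence, $\ell_k(g_j)$ converges for each $j$.

Put $z=2^{-1/p}(u_k-u_l)$, and let first $l\to\infty$ and then $k\to\infty$. By \eqref{E:apart}, $\|z\|_V\le1+o(1)$ and $\ell_k(u_l)\to0$. Also $\ell_l(u_k)\to0$, because $u_k$ is bounded. Hence $(\ell_k-\ell_l)(z-g_j)\to2^{1-1/p}\nu(I)$ for every $j$. It follows that $r\ge2^{-1/p}\nu(I)$.

\emph{The upper bound.} Fix $\pi(I)<r\le2$, $\delta>0$ and $\eps\in(0,1)$, and put $R=\max\{r,2^{-1/p}\nu_\delta\}$. By Lemmas~\ref{L:local} and~\ref{L:entropy}, it suffices to cover $B_V$ by finitely many balls of radius $R+21\eps$ for $\|\cdot\|_\delta$.

\emph{Step 1: scales.} Choose $Q>1$ with $Q^{-1}+Q^{1-q}\le\eps$. For $f\in B_V$ and $l\in\mathbb Z$ put $f_l=\tau_{Q^{l+1}}f-\tau_{Q^l}f$ and $e_l=\|f_l\|_V^p$. The gradients of the $f_l$ are carried by disjoint sets, so $\sum e_l\le1$. We say that $E$ has \emph{index} $j$ if $Q^j\le1/\varphi(\mu E)<Q^{j+1}$. For such a set,
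\begin{equation}\label{E:three}
\av{f-f_{j-1}-f_j-f_{j+1}}E\le\eps .
\end{equation}
Indeed, $\av{\tau_{Q^{j-1}}f}E\le Q^{-1}$. The measure $t'$ of $\{|f|>Q^{j+2}\}$ satisfies $\varphi(t')\le\varphi(\mu E)/Q$, so $t'\le Q^{-q}\mu E$. Therefore $\av{f-\tau_{Q^{j+2}}f}E\le\psi(t')/\psi(\mu E)\le Q^{1-q}$.

Comparing measures in the same way, we see that a $(\lambda,K)$-block $z$ satisfies
\begin{equation}\label{E:decay}
\av zE\le Kx\min\{1,(K/x)^q\},\qquad\text{where }x=\lambda\varphi(\mu E).
\end{equation}

\emph{Step 2: the centres.} Let $d_0=2\lceil\eps^{-p}\rceil$ and $K=Q^{d_0}$. Let $z_{l,1},\dots,z_{l,N}$ be the blocks given by Lemma~\ref{L:scale} for $\lambda=Q^l$. By \eqref{E:decay}, there is an integer $P>2d_0$ such that
\begin{equation}\label{E:tail}
\sum_{|l-j|\ge P/2}\av{z_{l,i}}E\le\eps\qquad\text{for all $i$ and all $E$ of index $j$}.
\end{equation}
The centres are $0$ and the finitely many functions
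\[
g=\sum_{l\equiv k\ (\mathrm{mod}\ P)}\theta_l\,z_{l,i},\qquad\theta_l=\min\{1,\xi/\|z_{l,i}\|_\delta\}.
\]
Here $k$ is a residue modulo $P$, $i\le N$, and $\xi\in\eps\mathbb Z\cap[0,2]$. We take $\theta_l=1$ if $z_{l,i}=0$ $\mu$-a.e. At most one term of the sum has $|l-j|<P/2$. So \eqref{E:tail} gives $g\in Y$ and $\|g\|_\delta\le\xi+\eps$.

\emph{Step 3: choosing a centre for $f$.} If $e_{k-1}+e_k+e_{k+1}\le1/2$ for all $k$, then \eqref{E:three} gives $\|f\|_\delta\le R+\eps$, and we use the centre $0$. Otherwise, fix $k$ for which this sum exceeds $1/2$. Choose $d\in\{2,4,\dots,d_0\}$ such that the sum of $e_l$ over $|l-k|\in\{d,d+1\}$ is at most $\eps^p$. Put
\[
w=\sum_{|l-k|<d}f_l\qquad\text{and}\qquad c=(1-\|w\|_V^p)^{1/p}<2^{-1/p}.
\]
The function $w$ is a $(Q^k,K)$-block. Lemma~\ref{L:scale} gives $D$, $a$, $b$ and $z=z_{k,i}$, with $a^p+b^p+c^p=1$. Let $\xi$ be $R-\nu_\delta c\ge0$, rounded down to a multiple of $\eps$. Let $g$ be the centre determined by $k$, $i$ and $\xi$, and write $\theta=\theta_k$.

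\emph{Step 4: the estimate.} Let $E$ be a test set of index $j$ with $\mu E\le\delta$. If $|j-k|>d$, the three layers in \eqref{E:three} are not part of $w$. Hence
\[
\av{f-g}E\le\nu_\delta c+\eps+\xi+\eps\le R+2\eps .
\]
If $|j-k|\le d$, then \eqref{E:three} and the choice of $d$ give $\av{f-w}E\le2\eps$. By \eqref{E:tail}, $\av{g-\theta z}E\le\eps$. Consequently,
\[
\av{f-g}E\le\|(1-\theta)w\chi_{\Omega\setminus D}+w\chi_D\|_\delta+7\eps .
\]
Put $y=(1-b^p)^{1/p}\le1$. By H\"older's inequality, $\nu_\delta(a+c)\le2^{1/p}R\cdot2^{1/p'}y=2Ry$. Therefore
\[
(1-\theta)\|w\chi_{\Omega\setminus D}\|_\delta\le(\|z\|_\delta-\xi)_++4\eps\le(\nu_\delta(a+c)-R)_++9\eps\le Ry+9\eps .
\]
Also $\|w\chi_D\|_\delta\le Rb+5\eps$. Since $y^q+b^q\le y^p+b^p=1$, inequality \eqref{E:upper} gives $\av{f-g}E\le R+21\eps$, as required.
\end{proof}

\begin{example}
Let $0\in\Omega$, $1<p<n$ and $0<\gamma<p$. Put $d\mu=|x|^{-\gamma}dx$, $q=p(n-\gamma)/(n-p)$ and $\varphi(t)=t^{1/q}$. The embedding $I\colon V\to M_\varphi$ is bounded by the Hardy--Sobolev inequality. The dilations $f\mapsto s^{(n-p)/p}f(s\,\cdot)$ preserve both norms, so $\nu(I)=\|I\|$.

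The function $G=L|x|^{-(n-p)/p}$ belongs to $M_\varphi$. For $f\in B_V$, the Sobolev inequality gives
\[
\int_{\{|f|>G\}}|f|^q\,d\mu\le L^{-\gamma p/(n-p)}\int_\Omega|f|^{np/(n-p)}\,dx\le CL^{-\gamma p/(n-p)} .
\]
Letting $L\to\infty$ shows that $\pi(I)=\rho(I)=0$. By Theorem~\ref{T:sobolev},
\[
\alpha(I)=2^{-1/p}\|I\| .
\]
By Corollary~\ref{C:cap}, the embedding into $m_\varphi=L^{q,\infty}(\mu)$ is not maximally noncompact either. For $\gamma=0$ both embeddings are maximally noncompact \cite{LMOP,MMMP}. Thus, for a general measure, maximal noncompactness can fail even though the norm is approached on arbitrarily small balls.
\end{example}

\end{document}
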